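\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{Gradient Estimates and Loss of Lipschitz Regularity\\
for the Porous Medium Equation on Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every Carnot group, the pressure $v$ of a bounded nonnegative solution of
the porous medium equation satisfies an inequality of Aronson--B\'enilan type,
\[
|\nabla v|^2\le K\Bigl(v_t+\frac{2v}{t}\Bigr).
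\]
Here $\nabla$ is the horizontal gradient, and $K$ depends only on the group and
the exponent of the equation. In contrast, the theorem of Caffarelli, V\'azquez
and Wolanski on eventual Lipschitz continuity of the pressure fails on every
group of H type, including the Heisenberg groups. On these groups the pressure of the
Barenblatt solution is not Lipschitz at any time.
\end{abstract}

\section{Introduction}

Let $u\ge0$ solve the porous medium equation $u_t=\Delta(u^m)$ on $\R^n$, with
$m>1$. Aronson and B\'enilan \cite{AB} showed that the pressure
$v=\frac{m}{m-1}u^{m-1}$ satisfies $\Delta v\ge -C/t$, and hence
\begin{equation}\label{intro-ab}
|\nabla v|^2\le v_t+C\,\frac vt .
\end{equation}
Much of the regularity theory of the equation rests on this estimate; see
\cite{V}. It is the nonlinear counterpart of the Li--Yau inequality \cite{LY},
and it has versions on manifolds with Ricci curvature bounded below
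\cite{LNVV}. A second basic result is due to Caffarelli, V\'azquez and Wolanski
\cite{CVW}: the pressure of a compactly supported solution is Lipschitz after a
finite time, and its gradient then decays at the same rate as that of the
Barenblatt solution. One has to wait because the gradient can blow up when a
hole in the support closes \cite{AG,AA}.

The proof of (\ref{intro-ab}) uses Bochner's formula, and that of \cite{CVW}
also uses reflections in hyperplanes. Neither argument carries over to the
sublaplacian of a nonabelian Carnot group. For the linear heat equation,
Li--Yau inequalities were obtained in step two by Cao and Yau \cite{CY}, and
under a generalized curvature condition by Baudoin and Garofalo \cite{BG}. Very
recently Baudoin and Yang \cite{BY} proved them on all Carnot groups, using
Harnack and interior gradient estimates in place of curvature. As far as we
know, it has remained open whether the two nonlinear results extend to Carnot
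groups.

This article answers both questions. The estimate (\ref{intro-ab}) holds on
every Carnot group once a constant is allowed in front of $v_t$
(Theorem \ref{main-ab}). Eventual Lipschitz continuity fails on every H-type
group, already for the Barenblatt solution (Theorem \ref{main-source}). The
reason is that the support can advance along the center of the group only by
closing in on it from the sides. The focusing singularity, which is transient
in $\R^n$, is therefore present at all times.

As in \cite{BY}, our gradient estimate is derived from Harnack inequalities.
The additional difficulty is that the linearized equation has diffusivity
$mu^{m-1}$, for which there is no a priori upper or lower bound near the point
under consideration. To handle the gradient we pass to right-invariant vector
fields at the identity and integrate by parts, as is done for the heat
semigroup in \cite{DM,E}.

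\section{Definitions and notation}

Let $G$ be a nonabelian Carnot group, with identity $0$, dilations
$\delta_\lambda$ and homogeneous dimension $Q\ge4$; see \cite{BLU} for
background. Fix a basis $X_1,\dots,X_n$ of the first layer, viewed as
left-invariant vector fields, and set $\nabla=(X_1,\dots,X_n)$ and
$L=\sum X_i^2$. Let $\hat X_i$ be the right-invariant field that agrees with
$X_i$ at $0$; it commutes with $L$. We write $d$ for the
Carnot--Carath\'eodory distance, $B_r(g)$ for its open balls, and $B_r=B_r(0)$.
Integrals are taken against Haar measure, and $\avg_Bf$ is the mean of $f$ over
$B$. The fundamental solution $\Gamma$ of $-L$ is smooth and positive away from
$0$, and homogeneous of degree $2-Q$. We fix a smooth function
$0\le\chi\le1$ that vanishes on $B_{1/2}$ and equals $1$ outside $B_{3/4}$.

We use the following facts about linear equations.
\begin{itemize}
\item[(L1)] Let $f\ge0$ be continuous on $B_{2r}$, and let $b\ge0$. If $Lf\le b$, then
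$\avg_{B_r}f\le C(\inf_{B_r}f+br^2)$. If $Lf\ge-b$, then
$\sup_{B_r}f\le C(\avg_{B_{2r}}f+br^2)$. These are the two halves of the elliptic
Harnack inequality \cite{CDG,BLU}. (One reduces to $b=0$ using the square of a
first-layer coordinate.)
\item[(L2)] If $\Lambda^{-1}\le a(g,t)\le\Lambda$, bounded solutions of
$f_t=\sum X_i(aX_if)$ satisfy interior H\"older estimates, with exponent and
constant depending only on $G$ and $\Lambda$ \cite{SC,St}.
\item[(L3)] Suppose in addition that $a$ is H\"older continuous on $G\times\R$
for the distance $d(g,h)+|t-s|^{1/2}$. Then $\partial_t-aL$ satisfies the weak
maximum principle and interior Schauder estimates. It has a fundamental
solution which, on bounded time intervals, is bounded above and below by
expressions of the form $c(t-s)^{-Q/2}e^{-c'd(g,h)^2/(t-s)}$. The constants depend
on $a$ only through $\Lambda$ and its H\"older exponent and norm \cite{BB,BBLU}.
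\end{itemize}

Fix $m>1$ and put $\mu=m-1$. Unless stated otherwise, $c$ and $C$ denote
positive constants depending only on $G$, $L$ and $m$. The porous medium
equation and the equation for the pressure $v=\frac m\mu u^\mu$ are
\begin{equation}\label{pme}
u_t=L(u^m),\qquad v_t=\mu vLv+|\nabla v|^2 .
\end{equation}

Suppose that $u_0$ is continuous and $0<c_1\le u_0\le c_2$. The equation does not
degenerate in this range, and (L2) and (L3) give the usual a priori estimates.
The standard theory then yields a solution with $c_1\le u\le c_2$, continuous for
$t\ge0$ and smooth for $t>0$, whose left-invariant derivatives are bounded for
$t\ge t_0>0$. We call such solutions \emph{regular}. Any two of them satisfy
Kato's inequality
\begin{equation}\label{kato}
\partial_t(u-\tilde u)_+\le L(u^m-\tilde u^m)_+
\end{equation}
in distributions. Testing against a positive integrable $\Xi$ with
$|\nabla\Xi|+|L\Xi|\le C\Xi$ gives
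\begin{equation}\label{stability}
\int(u-\tilde u)_+(\cdot,t)\,\Xi\le e^{C't}\int(u_0-\tilde u_0)_+\,\Xi,
\end{equation}
where $C'$ depends also on $\sup u$. This gives uniqueness and comparison.

For bounded continuous $u_0\ge0$, the \emph{solution} with datum $u_0$ is the
decreasing limit, as $\epsilon\downarrow0$, of the regular solutions with data
$u_0+\epsilon$. It solves the first equation in (\ref{pme}) in distributions,
and (\ref{kato}) and (\ref{stability}) remain valid. We shall see in Corollary
\ref{compact} that it is continuous for $t>0$. Hence it is smooth where it is
positive, and by (\ref{stability}) it can be restarted at any time. The class of
solutions is invariant under
\begin{equation}\label{scaling}
v(g,t)\longmapsto \tau\lambda^{-2}\,v(g_0\,\delta_\lambda g,\tau t),
\qquad \lambda,\tau>0,\quad g_0\in G .
\end{equation}
Taking $\lambda=1$, $g_0=0$, $\tau>1$ and comparing initial data gives the
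inequality of B\'enilan and Crandall \cite{BC}:
\begin{equation}\label{monotone}
tv \text{ is nondecreasing in } t,\qquad\text{that is,}\qquad
L(u^m)=u_t\ge-\frac{u}{\mu t}.
\end{equation}

Our first result is as follows.

\begin{theorem}\label{main-ab}
There is a constant $K$, depending only on $G$, $L$ and $m$, such that the
pressure of every solution satisfies $\nabla v\in L^2_{\rm loc}(G\times(0,\infty))$
and
\begin{equation}\label{ab}
|\nabla v|^2\le K\Bigl(v_t+\frac{2v}t\Bigr).
\end{equation}
The inequality holds in distributions on $G\times(0,\infty)$, and pointwise
where $v>0$.
\end{theorem}

A \emph{source solution}, or Barenblatt solution, of mass $M>0$ is a continuous
function $U\ge0$ on $G\times(0,\infty)$ with the following properties: for each
$s>0$ the function $U(\cdot,s+\cdot)$ is a solution; each $U(\cdot,t)$ has compact
support and integral $M$; and the supports shrink to $\{0\}$ as $t\to0$. Put
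$\beta=1/(Q\mu+2)$. Proposition \ref{source} below shows that $U$ exists, is
unique, and is self-similar:
\begin{equation}\label{selfsimilar}
U(g,t)=\lambda^QU(\delta_\lambda g,\lambda^{1/\beta}t),\qquad\lambda>0 .
\end{equation}

The group $G$ is of \emph{H type} \cite{K} if $G=\R^n\times\R^\ell$, with points
$(x,z)$, and
\[
X_i=\partial_{x_i}+\frac12\sum_{j=1}^\ell (J_jx)_i\,\partial_{z_j},
\]
where the $J_j$ are skew-symmetric matrices with $J_iJ_j+J_jJ_i=-2\delta_{ij}I$.
Here $n\ge2$, and $\ell=1$ gives the Heisenberg groups. We have
$\delta_\lambda(x,z)=(\lambda x,\lambda^2z)$ and $d(0,(x,z))\ge|x|$, with
equality when $z=0$.

\begin{theorem}\label{main-source}
Let $G$ be of H type, and let $V$ be the pressure of a source solution. There is
$\gamma=\gamma(n,m)\in(0,1)$ such that for every $t>0$ there is a point
$g_*=(0,z_*)$ with
\[
V(g_*,t)=0,\qquad \limsup_{g\to g_*}\frac{V(g,t)}{d(g,g_*)^\gamma}=\infty .
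\]
Moreover, the pressure of every nonzero solution with compactly supported datum
satisfies $t^{1-\beta}\Lip v(\cdot,t)\to\infty$ as $t\to\infty$, where
$\Lip\in[0,\infty]$ is the Lipschitz constant for $d$.
\end{theorem}

On $\R^n$, the last quantity is bounded for large $t$ by \cite{CVW}.

It suffices to prove Theorem \ref{main-ab} for regular solutions. Indeed,
testing (\ref{ab}) bounds the gradients of the approximating pressures in
$L^2_{\rm loc}$, and the inequality passes to the limit by weak lower
semicontinuity. Since (\ref{ab}) is invariant under (\ref{scaling}), we may also
work at the point $(0,1)$ and assume $u(0,1)=1$. Set
\begin{equation}\label{defs}
\phi=u^m,\qquad w=\phi_t+\frac{4m}{\mu}\phi,\qquad w_0=w(0,1).
\end{equation}
At $(0,1)$ we have $\nabla v=\nabla\phi$, and $w_0=v_t+4v\le3(v_t+2v)$ by
(\ref{monotone}). So Theorem \ref{main-ab} reduces to
\begin{equation}\label{goal}
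|\nabla\phi(0,1)|^2\le Cw_0 .
\end{equation}

\section{Proof of the Aronson--B\'enilan estimate}

We begin with a Harnack inequality and a continuity estimate for (\ref{pme}).
The monotonicity (\ref{monotone}) lets us deduce both from elliptic theory. A
related use of monotonicity, with Green functions, appears in \cite{BV}.

\begin{lemma}\label{harnack}
Every solution satisfies
\[
v(h,s)\le C\Bigl(v(g,t)+\frac{d(g,h)^2}{t-s}\Bigr),\qquad g,h\in G,\quad t/2\le s<t .
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is regular and $g=0$. Let $r>d(0,h)$, and put
\[
t_j=t-2^{-j}(t-s),\qquad M_j=\sup_{B_{4^jr}}u^m(\cdot,t_j),\qquad
\Phi_j=\frac1{t_{j+1}-t_j}\int_{t_j}^{t_{j+1}}u^m(\cdot,\tau)\,d\tau .
\]
By (\ref{monotone}), $u^m(\cdot,t_j)\le C\Phi_j$ and $\Phi_j(0)\le Cu^m(0,t)$.
Moreover,
\[
|L\Phi_j|=\frac{|u(\cdot,t_{j+1})-u(\cdot,t_j)|}{t_{j+1}-t_j}
\le\frac{C2^j}{t-s}\,u(\cdot,t_{j+1}).
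\]
By (L1), any smooth $f\ge0$ satisfies
$\sup_{B_R}f\le C(f(0)+R^2\sup_{B_{4R}}|Lf|)$. Applied to $\Phi_j$, this gives
\[
M_j\le Cu^m(0,t)+C\,32^j\frac{r^2}{t-s}M_{j+1}^{1/m}.
\]
Let $E=u^m(0,t)+(r^2/(t-s))^{m/\mu}$ and $N_j=\max(1,M_j/E)$. Then
$N_j\le C32^jN_{j+1}^{1/m}$. The sequence $N_j$ is bounded, so
$N_0\le\prod_{j\ge0}(C32^j)^{m^{-j}}<\infty$. Thus $u^m(h,s)\le CE$, and we let
$r\downarrow d(0,h)$.
\end{proof}

\begin{lemma}\label{small}
Given $M\ge1$ and $\epsilon>0$, there is $\eta\in(0,1)$ with the following
property. Suppose that $u$ is regular, $t_0\ge2$, $u\le M$ on
$B_1\times[t_0-1,t_0+1]$, and $u(0,t_0)\le\eta$. Then $u\le\epsilon$ on
$B_\eta\times[t_0-\eta,t_0+\eta]$.
\end{lemma}

\begin{proof}
Let $\omega(r)=\sup_{B_r}u(\cdot,t_0)$.

\begin{claim}\label{decay}
There are constants $N,c>0$ such that $\omega(r/2)\le(1-c)\omega(r)$ whenever
$\omega(r)\ge N(u(0,t_0)+r^{2/\mu})$.
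\end{claim}

\begin{proof}[Proof of Claim \ref{decay}]
Rescale by (\ref{scaling}) so that $r=\omega(r)=1$. The time $t_0$ becomes a time
$T\ge N^\mu$, and $u(0,T)\le1/N$. By Lemma \ref{harnack} we can fix a constant
$\tau$ such that, for all large $N$,
\begin{equation}\label{half}
u(\cdot,T-\tau)\le1/2\quad\text{on }B_1 .
\end{equation}
Put $b=(T/(T-\tau))^{1/\mu}$ and $b'=4/(\mu T)$. Then $b\to1$ and $b'\to0$ as
$N\to\infty$. For large $N$, (\ref{monotone}) shows that on $B_1\times[T-\tau,T]$
the function $f=b^m-u^m$ is nonnegative and comparable to $b-u$, and that
$Lf\le b'$.

Fix $0\le\vartheta\in C_c^\infty(B_{1/2})$ with integral $1$, and let
$E(t)=\int(b-u(\cdot,t))\vartheta$. By (L1),
\[
E+|E'|=E+\Bigl|\int fL\vartheta\Bigr|\le C\int_{B_{1/2}}f
\le C\Bigl(\inf_{B_{1/2}}(b-u)+b'\Bigr)\le C(E+b').
\]
We apply Gronwall's inequality backward in time and use (\ref{half}):
\[
\frac12\le E(T-\tau)\le e^{C\tau}(E(T)+b')
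\le Ce^{C\tau}\Bigl(b+b'-\sup_{B_{1/2}}u(\cdot,T)\Bigr).
\]
The claim follows on taking $N$ large.
\end{proof}

Let $\epsilon'>0$. Iterating the claim, we find $r\le\min(1,\epsilon')$, depending
only on $M$ and $\epsilon'$, such that $\omega(r)\le\epsilon'$ whenever $\eta$ is
small enough. Let $|t-t_0|\le\eta$. Testing the equation against
$1-\chi\circ\delta_{1/r}$ gives
$\avg_{B_{r/2}}u(\cdot,t)\le C\epsilon'+CM^m\eta r^{-2}$. By (\ref{monotone}) and
(L1),
\[
\sup_{B_{r/4}}u^m(\cdot,t)\le CM^{\mu}\bigl(\epsilon'+M^m\eta r^{-2}\bigr)+CMr^2 .
\]
It remains to choose first $\epsilon'$ and then $\eta$ small.
\end{proof}

\begin{corollary}\label{compact}
Every solution is continuous for $t>0$, and is there the locally uniform limit
of its regular approximations. Let $I$ be an open interval. A family of time
translates of solutions that are defined and locally uniformly bounded on
$G\times I$ is locally equicontinuous there.
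\end{corollary}

\begin{proof}
Consider first regular solutions. By (\ref{scaling}) with $\tau=\lambda^2$, it is
enough to prove equicontinuity at $(0,t_0)$ when $t_0\ge3$ and $u\le M$ on
$B_2\times[t_0-2,t_0+2]$. Given $\epsilon$, take $\eta$ from Lemma \ref{small}, and
let $Z=B_{\eta/2}\times[t_0-\eta/2,t_0+\eta/2]$. If $u\le\eta$ somewhere in $Z$,
then $u\le\epsilon$ throughout $Z$. Otherwise $\eta\le u\le M$ on $Z$, and (L2)
applies. The general case follows by approximation.
\end{proof}

Next we record a consequence of (L3).

\begin{lemma}\label{weak-harnack}
Let $0<r<R$ and $\tau>0$. Let $a$ be H\"older continuous on
$\overline B_R\times[0,\tau]$, with $\Lambda^{-1}\le a\le\Lambda$. If $f\ge0$ is
smooth and $f_t\ge aLf$ on this cylinder, then
\[
\avg_{B_r}f(\cdot,0)\le C\inf_{B_r}f(\cdot,\tau).
\]
Here $C$ depends also on $r,R,\tau,\Lambda$ and the H\"older exponent and norm of $a$.
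\end{lemma}

\begin{proof}
Extend $a$ to $G\times\R$ with the same bounds. Let $g\in B_r$,
$\epsilon<(R-r)/2$ and $[s,s+\epsilon^2]\subset[0,\tau]$. Take a continuous
$0\le f_0\le f(\cdot,s)$ supported in $B_\epsilon(g)$, and let $F$ solve
$F_t=aLF$ on $G$ with datum $f_0$ at time $s$. The Gaussian bounds give
$F\le C_1\int f_0$ on $\partial B_R\times[s,s+\epsilon^2]$, with $C_1$ independent
of $\epsilon$. They also give $F(\cdot,s+\epsilon^2)\ge c\epsilon^{-Q}\int f_0$ on
$B_\epsilon(g)$. By the maximum principle, $f\ge F-C_1\int f_0$. Thus for small
$\epsilon$,
\[
\avg_{B_\epsilon(g)}f(\cdot,s)\le C\inf_{B_\epsilon(g)}f(\cdot,s+\epsilon^2).
\]
Take $\epsilon^2=\tau/N$ with $N$ large. Any two points of $B_r$ are joined by a
chain of $N$ points of $B_r$ with steps at most $\epsilon/2$. Iterate the last
inequality along such chains, and cover $B_r$ by finitely many balls
$B_\epsilon(g)$.
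\end{proof}

For the rest of this section $u$ is regular, $u(0,1)=1$, and $\phi,w,w_0$ are as
in (\ref{defs}). Let $a=mu^\mu$ and $\cH=\partial_t-aL$. Then
\[
\cH\phi=0,\qquad \cH w=a_tL\phi=m\mu u^{m-2}u_t^2\ge0 .
\]
Also, by (\ref{monotone}),
\begin{equation}\label{w-lower}
w\ge2\phi\quad\text{and}\quad w\ge|\phi_t|\qquad\text{for } t\ge1/2 .
\end{equation}
In particular $w_0\ge2$.

We want to control earlier values of $w$ by $w_0$. There is no uniform upper
bound for $a$ near $(0,1)$. However, $a$ is large only where $\phi$ is large, so
$\phi$ itself can serve as a barrier there.

\begin{lemma}\label{tip}
There is a constant $A\ge2$ such that $\inf_{B_{A\sqrt s}}w(\cdot,1-s)\le2w_0$
for $0<s\le1/2$.
\end{lemma}

\begin{proof}
Let $C_1=1+4m\sup|L\chi|$, $A=2\sqrt{C_1}$ and $R=A\sqrt s$. Let
$\underline w>0$ be the infimum in question. On $\overline B_R\times[1-s,1]$
consider
\[
F=\frac w{\underline w}+\frac\phi4+\chi\circ\delta_{1/R}+\frac{C_1(t-1+s)}{R^2}.
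\]
All four terms are nonnegative, and $F\ge1$ on the parabolic boundary. Where
$F<1$ we have $\phi<4$, so $a\le4m$ and $\cH F>0$. By the minimum principle,
$F\ge1$ everywhere. At $(0,1)$ this reads $1\le w_0/\underline w+\frac14+\frac14$.
\end{proof}

To recover $\nabla\phi(0,1)$ from averages over a backward paraboloid, we use the
kernels
\[
\zeta_r=-L\bigl((\chi\circ\delta_{1/r})\,\Gamma\bigr),\qquad
\xi_r=-r^{-1}\,\partial_r(\chi\circ\delta_{1/r})\,\Gamma .
\]
Each has the form $r^{-Q}k\circ\delta_{1/r}$ with a fixed $k\in C_c^\infty(B_1)$.
They satisfy $\int\zeta_r=1$ and $\partial_r\zeta_r=rL\xi_r$. For smooth $f$ and
$\kappa>0$, differentiating $\int f(\cdot,1-s)\zeta_{\kappa\sqrt s}$ in $s$ gives
\begin{equation}\label{representation}
f(0,1)=\int f(\cdot,1-S)\,\zeta_{\kappa\sqrt S}
+\int_0^S\!\!\int\Bigl(f_t(\cdot,1-s)\,\zeta_{\kappa\sqrt s}
-\frac{\kappa^2}2Lf(\cdot,1-s)\,\xi_{\kappa\sqrt s}\Bigr)\,ds .
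\end{equation}

\begin{lemma}\label{paraboloid}
There is a constant $\kappa>0$ with the following property. If $0<s\le1/4$ and
$\phi(0,1-s)\ge1/2$, then at time $1-s$,
\[
\sup_{B_{\kappa\sqrt s}}\phi\le C,\qquad
\avg_{B_{\kappa\sqrt s}}\bigl(|\phi_t|+|L\phi|\bigr)\le Cw_0,\qquad
\Bigl|\int\phi\,\zeta_{\kappa\sqrt s}-\phi(0,1-s)\Bigr|\le\frac14 .
\]
\end{lemma}

\begin{proof}
Since $u(0,1)=1$, Lemma \ref{harnack} gives, for each $\theta\in(0,1)$,
\begin{equation}\label{upper}
u\le C(\theta)\quad\text{on }B_{\sqrt s}\times[1-2s,1-\theta s].
\end{equation}
Rescale parabolically so that $\sqrt s/2$ becomes the unit of length, and apply
Lemma \ref{small} with $M=C(1/2)$ and $\epsilon=1/4$. Since $u(0,1-s)>1/4$, we
find a constant $\eta>0$ with $u(0,1-s-\eta s/4)>\eta$. Now apply Lemma
\ref{harnack} with this as the earlier point. We obtain a constant
$\rho\in(0,1/2)$ such that
\[
u\ge c\quad\text{on }B_{2\rho\sqrt s}\times[1-s-\eta s/8,\,1].
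\]

Let $s'=\rho^2s/A^2$. In view of (\ref{upper}), we have $c\le u\le C$ on
$B_{2\rho\sqrt s}\times[1-s-\eta s/8,\,1-s'/2]$. By (L2), the functions $\phi$ and
$a$ satisfy scale-invariant H\"older bounds on
$\overline B_{3\rho\sqrt s/2}\times[1-s,1-s']$. Lemma \ref{weak-harnack}, rescaled,
and Lemma \ref{tip} now give
\[
\avg_{B_{\rho\sqrt s}}w(\cdot,1-s)\le C\inf_{B_{\rho\sqrt s}}w(\cdot,1-s')\le Cw_0,
\]
because $\rho\sqrt s=A\sqrt{s'}$. The H\"older bound gives the third assertion
for a small constant $\kappa\le\rho$. The first follows from (\ref{upper}). The
second follows from the last display, (\ref{w-lower}), and $L\phi=\phi_t/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ab}]
Let $S=\epsilon/w_0$, where $\epsilon\le1/2$ is a small constant, so that $S\le1/4$.
Suppose that $\phi(0,1-s)$ takes the value $1/2$ for some $s\le S$, and let $s_1$
be the first such $s$. Lemma \ref{paraboloid} applies for all $s\le s_1$. Then
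(\ref{representation}), with $f=\phi$ and with $s_1$ in place of $S$, gives
\[
1\le\frac12+\frac14+Cw_0s_1\le\frac34+C\epsilon .
\]
We fix $\epsilon$ so small that this is false. Hence Lemma \ref{paraboloid}
applies for all $s\le S$.

Now take $f=\hat X_i\phi$ in (\ref{representation}). The left side is
$X_i\phi(0,1)$. On the right, $\hat X_i$ commutes with $\partial_t$ and $L$, and
we move it onto the kernels by integration by parts. Since
$|\hat X_i\zeta_r|+|\hat X_i\xi_r|\le Cr^{-Q-1}$, we obtain
\[
|X_i\phi(0,1)|\le CS^{-1/2}+Cw_0\int_0^Ss^{-1/2}\,ds\le C\sqrt{w_0}.
\]
This is (\ref{goal}).
\end{proof}

\section{The singularity of the source solution}

We first construct the source solution on an arbitrary Carnot group. For this
we need a local bound on the speed of propagation.

\begin{lemma}\label{speed}
Let $v$ be the pressure of a solution. Suppose that $v\le H$ on
$\overline B_R(g)\times[t_0,t_0+\tau]$, that $v(\cdot,t_0)=0$ on $B_R(g)$, and that
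$H\tau\le cR^2$. Then $v=0$ on $B_{R/2}(g)\times[t_0,t_0+\tau]$.
\end{lemma}

\begin{proof}
By (\ref{scaling}), assume $g=0$ and $R=H=1$. For a large constant $C_0$ and any
$\epsilon>0$, the function $e^{C_0(t-t_0)}(\chi^2+\epsilon)$ is a strict
supersolution of the pressure equation as long as $e^{C_0(t-t_0)}\le2$. By Dini's
theorem, the regular approximations of $v$ eventually lie below it on the
parabolic boundary, and hence in the whole cylinder. Let $\epsilon\to0$.
\end{proof}

The next proof adapts the rescaling argument of Friedman and Kamin \cite{FK} and
the potential method of Pierre \cite{P}.

\begin{proposition}\label{source}
For each $M>0$ there is a unique source solution $U$ of mass $M$. It satisfies
(\ref{selfsimilar}), and $U(0,t)>0$. If $u$ is a solution whose datum has compact
support and mass $M$, then
$u_\lambda(g,t)=\lambda^Qu(\delta_\lambda g,\lambda^{1/\beta}t)$ converges to $U$
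as $\lambda\to\infty$, locally uniformly on $G\times(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\supp u_0\subset B_{R_0}$. By Lemma \ref{speed} the support stays compact, so
mass is conserved. Let $H=\sup u(\cdot,t)$. By (\ref{monotone}) and (L1), we have
$H^m\le CH^\mu Mr^{-Q}+CHr^2/t$ for all $r>0$. Taking $r^2=ctH^\mu$ gives
$H\le CM^{2\beta}t^{-Q\beta}$. By Lemma \ref{speed}, the support therefore advances
by at most $C(M^\mu t)^\beta$ during $[t,2t]$. During $[0,t']$ it advances by an
amount that tends to $0$ with $t'$. Summing over dyadic intervals, we get
\[
\supp u(\cdot,t)\subset B_{R_0+C(M^\mu t)^\beta}.
\]
The same bounds hold for $u_\lambda$, with $R_0/\lambda$ in place of $R_0$. By
Corollary \ref{compact} and (\ref{stability}), every sequence $\lambda\to\infty$ has
a subsequence along which $u_\lambda$ converges to a source solution of mass $M$.

For any source solution $U$, let $\Pi(g,t)=\int\Gamma(h^{-1}g)U(h,t)\,dh$. This
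function is continuous, tends to $0$ as $g\to\infty$ locally uniformly in $t$, and
satisfies $L\Pi=-U$. The function $\Pi(\cdot,t)-\Pi(\cdot,s)+\int_s^tU^m\,d\tau$ is
$L$-harmonic and vanishes at infinity, so it is zero. Thus $\Pi_t=-U^m$. As
$t\downarrow0$, $\Pi(\cdot,t)$ increases to $M\Gamma$ pointwise, where
$\Gamma(0)=\infty$. In particular $U(0,\cdot)$ is not identically zero.

Let $U_1,U_2$ be source solutions of mass $M$, and let $\tau,\epsilon>0$. As
$s\downarrow0$, the compact sets
$\{\Pi_1(\cdot,\tau)-\Pi_2(\cdot,s)\ge\epsilon\}$ decrease and have empty
intersection. So for small $s$ the function
\[
D(g,t)=\Pi_1(g,\tau+t)-\Pi_2(g,s+t)-\epsilon-\epsilon t
\]
is negative at $t=0$. Suppose it has a positive maximum over some $G\times[0,T]$.
There $D_t\ge0$, so $U_2(g,s+t)>U_1(g,\tau+t)$. Hence $LD>0$ nearby, which is
impossible at a maximum. Thus $D\le0$. Letting $s$, and then $\tau$ and $\epsilon$,
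tend to $0$ gives $\Pi_1\le\Pi_2$. By symmetry $U_1=U_2$.

Uniqueness gives (\ref{selfsimilar}) and the convergence of the whole family
$u_\lambda$. Finally $U(0,t)>0$ for all $t$, by (\ref{selfsimilar}).
\end{proof}

\begin{lemma}\label{radial}
If $G$ is of H type, then $U(x,z,t)$ depends only on $|x|$, $|z|$ and $t$.
\end{lemma}

\begin{proof}
By Proposition \ref{source}, it is enough to show that regular solutions inherit
this symmetry from their data. We have
\[
L=L_0+\sum_j\langle J_jx,\nabla_x\rangle\partial_{z_j},\qquad
L_0=\Delta_x+\tfrac14|x|^2\Delta_z,
\]
so $L=L_0$ on functions that are radial in $x$. The fields $\partial_{x_i}$ and
$\partial_{y_{ij}}+\frac12x_i\partial_{z_j}$ make
$\R^n\times\R^{n\ell}\times\R^\ell$ into a Carnot group. Its sublaplacian commutes
with translations in $y$, and equals $L_0$ on functions independent of $y$. Solve
(\ref{pme}) on this group with the given datum. By uniqueness the solution is
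independent of $y$. Since $L_0$ is invariant under $O(n)\times O(\ell)$, so is the
solution, again by uniqueness. It is therefore also the solution on $G$.
\end{proof}

We shall blow up $U$ at a point of the center and obtain a radial solution in
$\R^n$. The next two lemmas concern such solutions. Write $r=|x|$ and
\[
k=\frac{(n-1)(m-1)}m>0 .
\]
The first lemma is a radial refinement of \cite{AB}, proved by the same method.

\begin{lemma}\label{radial-ab}
The pressure of a solution on $\R^n$ with bounded, continuous, radial datum
satisfies, in distributions,
\[
\Delta v\ge-\frac1{\mu t},\qquad\text{and}\qquad
v_{rr}+\frac kr\,v_r\ge-\frac1{\mu t}\quad\text{for }r>0 .
\]
\end{lemma}

\begin{proof}
We may assume that the solution is regular and, after a small time shift, that
its derivatives are bounded. Put
\[
p=\Delta v,\qquad q=\frac{v_r}r,\qquad \nu=\frac{n-1}m,\qquad
F=p-\nu q=v_{rr}+kq,
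\]
and let $\cL=\partial_t-\mu v\Delta-2m\nabla v\cdot\nabla$. Differentiating the
pressure equation and using $rq_r=p-nq$, we find for $r>0$
\begin{align*}
\cL p&=\mu p^2+2\bigl(p-(n-1)q\bigr)^2+2(n-1)q^2,\\
\cL q&=\mu pq+2q^2+2\mu\Bigl(\frac v{r^2}-q\Bigr)(p-nq).
\end{align*}
The first identity and the maximum principle give $p\ge-1/(\mu t)$. Since
$n-1=m\nu$ and $k=\mu\nu$, the two identities combine to
\[
\cL F=(m+1)F^2-kqF+\frac{2kv}{r^2}(nq-p).
\]
At $r=0$ we have $F=(1-\nu/n)p\ge-1/(\mu t)$. So wherever $F<-1/(\mu t)$, we have
$r>0$, $\nu q=p-F>0$ and $p<\nu q<nq$. At such points
\[
\cL\Bigl(F+\frac1{\mu t}\Bigr)\ge(m+1)F^2-\frac1{\mu t^2}>0 .
\]
The maximum principle gives $F\ge-1/(\mu t)$.
\end{proof}

The second lemma says that a radial hole cannot close at bounded speed. This is
the phenomenon studied in \cite{AG,AA}. We need it for unbounded ancient
solutions, and give a direct proof.

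\begin{lemma}\label{focusing}
There is $\sigma=\sigma(n,m)\in(1/2,1)$ with the following property. Let $v$ be the
pressure of a continuous, nonnegative, radial distributional solution $u$ on
$\R^n\times(-\infty,0)$. Suppose that, for some constant $C_1$,
\begin{equation}\label{ancient}
v\le \frac{C_1r^2}{|t|},\qquad \Delta v\ge0,\qquad
v_{rr}+\frac kr\,v_r\ge0\quad(r>0).
\end{equation}
Suppose also that $R(t)=\sup\{r:v(r,t)=0\}$ is finite for all $t$, and that
$R(-1)>0$. Then $R(t)/|t|^\sigma$ is unbounded as $t\uparrow0$.
\end{lemma}

\begin{proof}
We may assume that $R(t)\to0$ as $t\uparrow0$. By (\ref{ancient}), $v$ is
nondecreasing in $r$. It is positive and smooth for $r>R(t)$. There $r^kv_r$ is
nondecreasing in $r$, and the pressure equation gives
\begin{equation}\label{hj}
v_t\ge v_r^2+\frac krvv_r .
\end{equation}

We first derive the law of motion of the front. The mass
$\int_0^ru(\rho,t)\rho^{n-1}\,d\rho$ has time derivative $r^{n-1}uv_r$ for
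$r>R(t)$. So the radius $r_\epsilon(t)$ at which this mass equals $\epsilon$ satisfies
$\dot r_\epsilon=-v_r(r_\epsilon,t)$. As $\epsilon\downarrow0$, we have
$r_\epsilon\downarrow R$, and $r_\epsilon^kv_r(r_\epsilon,t)\ge0$ decreases.
Integrating in time and passing to the limit shows that $R^{k+1}$ is locally
absolutely continuous. It also shows that, on the set where $R>0$,
\begin{equation}\label{darcy}
\dot R=-b\quad\text{a.e.},\qquad\text{where } b(t)=\lim_{r\downarrow R(t)}v_r(r,t)\ge0 .
\end{equation}
Let $\psi(y)=\int_1^y\rho^{-k}\,d\rho$. Monotonicity of $r^kv_r$ gives
\begin{equation}\label{profile}
v(r,t)\ge b(t)R(t)\,\psi\bigl(r/R(t)\bigr)\qquad\text{for }r\ge R(t)>0 .
\end{equation}

\begin{claim}\label{accelerate}
There are $\theta\in(0,1)$ and $\lambda>1$, depending only on $k$, with the
following property. If $R(t_0)>0$ and $b(t_0)>0$, then there is $t_1\in[t_0,0)$
with $R(t_1)\ge\theta R(t_0)$ and $b(t_1)\ge\lambda b(t_0)$.
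\end{claim}

\begin{proof}[Proof of Claim \ref{accelerate}]
Translate time and rescale so that $t_0=0$ and $R(0)=b(0)=1$. For $r>0$ and $t<1$,
put $y=r/(1-t)$ and $W(r,t)=(1-t)\psi(y)$. Using $y^{1-k}=1+(1-k)\psi(y)$, we get
\[
W_r^2+\frac krWW_r-W_t=D(y),\qquad D(y)=y^{-2k}+k\psi(y)\bigl(1+y^{-k-1}\bigr)-1 .
\]
Here $D(1)=0$ and $D'(y)=ky^{-k-2}(y^2-1-2\psi(y))$. For $y>1$ we have
$\psi(y)\le y-1$, so $D(y)>0$.

Define a curve by $\dot\varrho=-2W_r(\varrho,t)-kW(\varrho,t)/\varrho$ and
$\varrho(1/2)=1/2$. On the line $r=1-t$ the right side equals $-2$. Hence
$\varrho(t)>1-t$ for $t<1/2$, and $\varrho(t)<1-t$ for $t$ slightly larger than
$1/2$. For $t<1/2$ the speed is at most $2+k$, so the curve is defined back to
$t=0$. Let
\[
f(t,h)=-\frac14\Bigl(\dot\varrho(t)+\frac{kh}{\varrho(t)}\Bigr)^2 .
\]
Along the curve we have $\frac d{dt}W=-W_r^2-D=f(t,W)-D$. Let $h$ solve
$\dot h=f(t,h)$ with $h(0)=W(\varrho(0),0)>0$. Then $h$ is nonincreasing, and
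$h(t)>W(\varrho(t),t)\ge0$ on $(0,1/2]$. We can therefore fix $t_*\in(1/2,1)$,
depending only on $k$, such that
\[
h>0\text{ on }[0,t_*],\qquad 0<\theta:=\varrho(t_*)<1-t_* .
\]

As long as $v>0$ along the curve, (\ref{hj}) gives
\[
\frac d{dt}v(\varrho(t),t)\ge v_r^2+\Bigl(\dot\varrho+\frac{kv}\varrho\Bigr)v_r\ge f(t,v).
\]
Also $v(\varrho(0),0)\ge h(0)$, by (\ref{profile}). So $v(\varrho(t),t)\ge h(t)>0$
for all $t\in[0,t_*]$ at which $v$ is defined. If $v$ is defined at $t_*$, this
gives $R(t_*)<\theta$. Otherwise $R$ tends to $0$ by time $t_*$. In either case $R$
decreases from $1$ to $\theta$ in time at most $t_*$. By (\ref{darcy}), at some moment
of this passage $b\ge\lambda:=(1-\theta)/t_*>1$.
\end{proof}

Choose $\sigma\in(1/2,1)$ so that $\theta^{1-\sigma}\lambda^\sigma>1$. Since $R$
decreases from a positive value to $0$, (\ref{darcy}) provides a time $t_0$ with
$R(t_0)>0$ and $b(t_0)>0$. The claim then yields times $t_j\in[t_0,0)$ with
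\[
R(t_j)\ge\theta^jR(t_0),\qquad b(t_j)\ge\lambda^jb(t_0).
\]
In the rest of this proof, constants may depend on $v$. Comparing (\ref{profile})
with the upper bound in (\ref{ancient}) at $r=2R(t_j)$ gives
$|t_j|\le C\lambda^{-j}R(t_j)$. If $R(t)\le C|t|^\sigma$ on $[t_0,0)$, it follows that
$R(t_j)^{1-\sigma}\le C\lambda^{-j\sigma}$. Then $(\theta^{1-\sigma}\lambda^\sigma)^j$ is
bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-source}]
Take $\sigma$ from Lemma \ref{focusing}, and let $\gamma=2-1/\sigma\in(0,1)$.
Constants in this proof may depend on $U$. By restarting at small times,
(\ref{monotone}) and Lemmas \ref{harnack} and \ref{speed} apply to $U$.

Fix a unit vector $e\in\R^\ell$, and let
\[
g_*=(0,e),\qquad T=\inf\{t:g_*\in\supp V(\cdot,t)\}.
\]
By Proposition \ref{source}, $0<T<\infty$. The supports increase with $t$, by
(\ref{monotone}). Hence $g_*\in\supp V(\cdot,T)$ by Lemma \ref{speed}, while
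$V(g_*,T)=0$ by continuity. By (\ref{selfsimilar}), it is enough to prove the first
assertion at $(g_*,T)$. Suppose it fails. Since $V(\cdot,T)$ is bounded,
(\ref{monotone}) gives
\[
V(g,t)\le Cd(g,g_*)^\gamma\qquad\text{for }g\in G,\quad T/2\le t\le T .
\]
For $0<\tau\le T/2$, let $\alpha(\tau)>0$ be the distance from $g_*$ to
$\supp V(\cdot,T-\tau)$. Since $g_*\in\supp V(\cdot,T)$, Lemma \ref{speed} forces
$\alpha(\tau)^2\le C\alpha(\tau)^\gamma\tau$. That is, $\alpha(\tau)\le C\tau^\sigma$.

We can therefore choose $\tau_j\to0$ at which $\alpha(\tau)/\tau^\sigma$ is at least
half of its supremum over $(0,\tau_j]$. With $\alpha_j=\alpha(\tau_j)$, we have
\begin{equation}\label{selection}
\alpha(s\tau_j)\le2s^\sigma\alpha_j\quad(0<s\le1),\qquad \alpha_j^2/\tau_j\to0,
\end{equation}
the latter because $\sigma>1/2$. Define
\[
V_j(x,z,t)=\tau_j\alpha_j^{-2}\,V(\alpha_jx,\,e+\alpha_j^2z,\,T+\tau_jt).
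\]
By (\ref{scaling}), these solve the pressure equation. By Lemma \ref{harnack}, we have
$V_j(g,t)\le Cd(0,g)^2/|t|$ for $-T/(2\tau_j)\le t<0$. By Corollary \ref{compact}, a
subsequence converges locally uniformly on $G\times(-\infty,0)$ to the pressure $v$ of
a distributional solution $u$. By (\ref{monotone}), $v$ is nondecreasing in $t$. We
show in three steps that $v$ contradicts Lemma \ref{focusing}.

\emph{Step 1: $v$ is independent of $z$.} Fix $(x,z,t)$, and let
$\lambda_j=|e+\alpha_j^2z|^{1/2}=1+O(\alpha_j^2)$. Lemma \ref{radial} and
(\ref{selfsimilar}) give
\[
V_j(x,z,t)=\lambda_j^{-Q\mu}\,V_j(x/\lambda_j,0,t_j),\qquad
t_j=\lambda_j^{-1/\beta}t+\frac{T(\lambda_j^{-1/\beta}-1)}{\tau_j}.
\]
By (\ref{selection}), $t_j\to t$, so $v(x,z,t)=v(x,0,t)$. Thus $u$ is a radial
solution of the Euclidean equation on $\R^n\times(-\infty,0)$, and $v\le C|x|^2/|t|$.

\emph{Step 2: $v$ satisfies (\ref{ancient}), and $R(t)<\infty$.} Fix $S>0$. Let
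$u_N$ be the solution started at time $-S$ from $\min(u(\cdot,-S),N)$; it is independent
of $z$. Inequality (\ref{kato}) passes to the limit, so it holds for $u$ and $u_N$ in
either order, and we may read it on $\R^n$. We have
$(u^m-\tilde u^m)_+\le\mu v\,(u-\tilde u)_+$, and our pressures grow at most
quadratically. The weight $\Xi=(1+|x|^2)^{-p}$ satisfies
$(1+|x|^2)|\Delta\Xi|\le C\Xi$. For large $p$, the proof of (\ref{stability}) therefore
applies on compact time intervals, with a constant depending only on the interval and the growth
bound for the first of the two solutions.

Taking the pair in one order gives $u_N\le u$. Taking it in the other gives
$u_N\to u$ in $L^1_{\rm loc}$. So $v$ satisfies the inequalities of Lemma
\ref{radial-ab} with right side $-1/(\mu(t+S))$. Letting $S\to\infty$ gives
(\ref{ancient}). The same argument shows that if $v$ vanishes identically at one time,
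then it does so at all later times. This is excluded by Step 3, so $R(t)<\infty$ for
all $t$.

\emph{Step 3: $R(-1)\ge1$, and $R(t)\le4|t|^\sigma$ for $t$ near $0$.} Each
$V_j(\cdot,-1)$ vanishes on $B_1$, which gives the first bound. Let $-1<t<0$ and
$\rho=\min(R(t),1)$, and suppose that $\rho>0$. Since $v$ is nondecreasing in $|x|$
and in time, $V_j\to0$ uniformly on $\overline B_\rho\times[-1,t]$. By Lemma
\ref{speed}, $V_j(\cdot,t)$ vanishes on $B_{\rho/2}$ for large $j$. By
(\ref{selection}), $\rho/2\le2|t|^\sigma$, which gives the second bound.

This contradicts Lemma \ref{focusing}, and proves the first assertion.

For the second, let $u$ now be a nonzero solution with compactly supported datum, and
let $v$ be its pressure. The number $t^{1-\beta}\Lip v(\cdot,t)$ is the Lipschitz constant of
the pressure of $u_\lambda(\cdot,1)$, where $\lambda=t^\beta$. If it were bounded along a
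sequence $t\to\infty$, Proposition \ref{source} would show that the pressure of a source
solution is Lipschitz at time $1$. We have just ruled this out.
\end{proof}

\section{Consequences and open questions}

Inequality (\ref{ab}) can be written as $t^2|\nabla v|^2\le K(t^2v)_t$. It has the
following consequences.
\begin{itemize}
\item Integrating along geodesics, first for regular solutions, improves Lemma
\ref{harnack} to
\[
v(h,s)\le\Bigl(\frac ts\Bigr)^2\Bigl(v(g,t)+\frac{K\,d(g,h)^2}{4(t-s)}\Bigr),
\qquad 0<s<t .
\]
\item At every point $g$, the gradient is locally square integrable in time:
\[
\int_0^ts^2|\nabla v(g,s)|^2\,\mathbf 1_{\{v(g,s)>0\}}\,ds\le Kt^2v(g,t).
\]
By Theorem \ref{main-source}, this cannot be improved to a local bound on
$|\nabla v|$, even for large times.
\item On an H-type group, the time derivative $V_t(\cdot,t)$ of the Barenblatt pressure
is unbounded on $\{V(\cdot,t)>0\}$ for every $t>0$.
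\end{itemize}

Two quantitative questions are not settled here. First, we do not know the best
constant $K$, nor on which groups the stronger inequality $Lv\ge-C/t$ holds. Second,
our exponent $\gamma$ is not claimed to be optimal. The blow-up argument suggests that
the exact H\"older exponent of $V$ is that of the Aronson--Graveleau focusing solution
in $\R^n$ \cite{AG}. It would also be of interest to know whether the Barenblatt pressure
fails to be Lipschitz on every nonabelian Carnot group; our proof depends on the radial
symmetry in Lemma \ref{radial}.

\end{document}
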